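\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{shuffle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\krv}{\mathfrak{krv}}
\newcommand{\KZ}{\mathrm{KZ}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
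\DeclareMathOperator{\tr}{tr}

\title[Finite multiple zeta values and Kashiwara--Vergne]
{Linear relations of finite multiple zeta values and the
Kashiwara--Vergne Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaneko and Zagier conjectured that all linear relations among finite
multiple zeta values (FMZVs) come from the shuffle relation and from
harmonic products with indices of depth one. We prove that this conjecture
implies the conjecture of Alekseev and Torossian on the Kashiwara--Vergne
Lie algebra. More precisely, the former in a single weight $w$ implies the
latter in all weights up to $w/3-2$. Neither conjecture is proved here.
As applications, we show that two weaker statements about the same
relations imply, respectively, that the Kashiwara--Vergne and double
shuffle Lie algebras coincide, and that every Kashiwara--Vergne derivation
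is symmetric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Congruences among multiple harmonic sums, studied for example by Hoffman
\cite{Ho}, were recast by Kaneko and Zagier \cite{KZ} as identities in the
ring $\cA:=\prod_p\bF_p/\bigoplus_p\bF_p$. The finite multiple zeta value
(FMZV) of an index $\bk=(k_1,\ldots,k_r)$ is
\[
\zeta_\cA(\bk):=\Biggl(\sum_{0<n_1<\cdots<n_r<p}
\frac{1}{n_1^{k_1}\cdots n_r^{k_r}} \bmod p\Biggr)_p\in\cA .
\]
We write $|\bk|$ for the weight $k_1+\cdots+k_r$ and $\overline{\bk}$ for
the reversed index. Let $\cI=\bigoplus_w\cI_w$ be the $\bQ$-vector space
with the indices as a basis, graded by weight. It carries the harmonic
product $*$. After identifying $\bk$ with the word
$x^{k_r-1}y\cdots x^{k_1-1}y$, it also carries the shuffle product
$\shuffle$.

\begin{definition}
Let $\cR=\bigoplus_w\cR_w$ be the subspace of $\cI$ spanned by
\begin{align}
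&(l)*\bk, \label{eq:har}\\
&\bk\shuffle\bl-(-1)^{|\bl|}(\bk,\overline{\bl}), \label{eq:sh}
\end{align}
where $l\geq1$ and $\bk,\bl$ are indices, possibly empty.
\end{definition}

Kaneko and Zagier showed that $\zeta_\cA$ vanishes on $\cR$, and they
expect that there are no other linear relations.

\begin{conjecture}[\cite{KZ}; see also \cite{Ka}]\label{conj:KZ}
The kernel of $\zeta_\cA:\cI_w\to\cA$ is $\cR_w$ for every $w$.
\end{conjecture}

Define $d_w$ by $\sum_w d_wt^w=1/(1-t^2-t^3)$. By work of
Akagi--Hirose--Yasuda and Jarossay, the FMZVs of weight $w\geq3$ span a
space of dimension at most $d_{w-3}$ (see \cite{Ka}). Hence Conjecture
\ref{conj:KZ} in weight $w$ implies the purely algebraic statement
\[
(\KZ_w)\qquad \dim\cI_w/\cR_w\leq d_{w-3}.
\]

The second conjecture that we consider comes from the Kashiwara--Vergne
problem on the Campbell--Hausdorff series. Let $V:=\bQ\langle x,y\rangle$
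and $z:=-x-y$, and let $\tr:V\to V/[V,V]$ be the projection. For $v\in V$
without constant term, define $v_y$ and $v_z$ by $v=v_yy+v_zz$.

\begin{definition}[\cite{AT}]
A Lie polynomial $\psi\in V$ of weight (that is, degree) $n\geq2$ is
\emph{special} if there is a Lie polynomial $\alpha$ of weight $n$ with
\begin{equation}\label{eq:special}
[y,\psi]+[z,\alpha]=0 .
\end{equation}
It belongs to the weight $n$ part $\krv_n$ of the \emph{Kashiwara--Vergne
Lie algebra} if, in addition,
\begin{equation}\label{eq:div}
\tr(y\psi_y+z\alpha_z)=\kappa\tr\bigl(y^n+z^n-(y+z)^n\bigr)
\end{equation}
for some $\kappa\in\bQ$.
\end{definition}

Subscripts on Lie algebras always denote the weight in this paper. The two
generators used in \cite{AT} are our $z$ and $y$. We identify $\psi$ with
the derivation $D_\psi$ of $V$ given by $x\mapsto0$, $y\mapsto[y,\psi]$,
and the Lie bracket is the commutator of derivations. In these coordinates,
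Alekseev and Torossian proved that Drinfeld's Grothendieck--Teichm\"uller
Lie algebra $\grt$ is contained in $\krv$.

\begin{conjecture}[\cite{AT}]\label{conj:AT}
We have $\krv_n=\grt_n$ for every $n\geq2$.
\end{conjecture}

By Brown's theorem \cite{B}, $\grt$ contains a free Lie algebra $\g$ on
generators $\sigma_3,\sigma_5,\ldots$, where $\sigma_N$ has weight $N$ and
its coefficient of $x^{N-1}y$ is $1$. The equality $\g=\grt$ was obtained
recently (\cite{O}, \cite{W}, \cite{Hi2}), but we do not use it. Conjecture
\ref{conj:AT} is open; it has been checked by computer up to weight $29$
\cite{NW}.

The purpose of this paper is to reduce Conjecture \ref{conj:AT} to
Conjecture \ref{conj:KZ}.

\begin{theorem}\label{mt}
If $(\KZ_w)$ holds, then $\krv_n=\grt_n=\g_n$ for all $n\geq2$ with
$3n+6\leq w$. In particular, if Conjecture \ref{conj:KZ} holds in
infinitely many weights, then Conjecture \ref{conj:AT} holds.
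\end{theorem}

Equivalently, one element of $\krv_n$ outside $\grt_n$ would force, in
every weight $w\geq3n+6$, a linear relation among FMZVs that does not lie
in $\cR$. This result falls short of settling either conjecture, and it
gives no new numerical case of Conjecture \ref{conj:AT}. We also do not
prove the converse implication.

Earlier work compares the relations of FMZVs with Racinet's double shuffle
Lie algebra $\dmr$ \cite{R}. Jarossay \cite{J} and Hirose \cite{Hi1}
obtained such relations from series of the form $\Phi^{-1}y\Phi$, and
Yasuda \cite{Y} proved that symmetric multiple zeta values span all
multiple zeta values. Formal versions were recently studied by Bachmann and
Risan \cite{BR} and by Anzawa \cite{A}. On the other side,
$\grt\subset\dmr$ by Furusho \cite{F}, and $\dmr$ embeds in $\krv$ by
Schneps \cite{S1}, \cite{S2} and Enriquez--Furusho \cite{EF}. The view of
the Kashiwara--Vergne equations as a weak form of the double shuffle
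equations is due to Schneps and Raphael--Schneps \cite{RS}, and to
Kawamura and Maesaka \cite{KM} at the level of groups.

The difficulty in Theorem \ref{mt} is that $\krv$ is not known to respect
the harmonic product. A new element of $\krv$ gives a linear form vanishing
on $\cR$, but a priori this form could already come from a product of
elements of $\g$. Our main step (Proposition \ref{key}) excludes this by
letting the new element act on the form attached to $\sigma_N$ for a large
$N$.

\section{Basic properties of solutions associated with derivations}

In this section, we construct linear forms vanishing on $\cR$ from elements
of $\krv$. We first dualize the relations and define an action of Lie
polynomials on linear forms. We then prove three properties of this action:
a formula for special $\psi$, an injectivity statement, and compatibility
with \eqref{eq:har}. They are variants of known results, but we prove them
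in the form that we need.

The algebra $W:=\bQ\oplus Vy$ is freely generated by the letters
$y_m:=-x^{m-1}y$ $(m\geq1)$. The \emph{depth} of a word in these letters is
its length. We set $y_0:=1$ and
\[
G(s):=\sum_{m\geq0}y_ms^{-m}=1-(s-x)^{-1}y .
\]
Operators on $W$ act on series in $s$ coefficientwise, and $(\ )_+$ denotes
the polynomial part in $s$. Let $\Delta$ be the algebra homomorphism with
$\Delta G=G\otimes G$, and put $\Delta'v:=\Delta v-v\otimes1-1\otimes v$.
Let $E_l$ $(l\geq1)$ be the derivation of $W$ with $E_lG=s^{-l}G$. Let
$\partial$ be the derivation of $V$ with $x\mapsto1$, $y\mapsto0$. Then
$\partial G=-dG/ds$. Hence $\partial$ is a coderivation of $W$, and
\begin{equation}\label{eq:comm}
[E_l,\partial]=lE_{l+1}.
\end{equation}

We regard $Z\in W$ as the linear form on $\cI$ whose value $Z(\bk)$ is the
coefficient of $y_{k_r}\cdots y_{k_1}$ in $Z$. Then $\Delta$ is dual to
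$*$, and $Z((l)*\bk)=(E_lZ)(\bk)$. Let $\cS=\bigoplus_w\cS_w\subset W$ be
the annihilator of $\cR$. We call its elements \emph{solutions}. Thus
$\dim\cS_w=\dim\cI_w/\cR_w$. Let $R$ be the anti-automorphism of $W$ with
$Ry_m=(-1)^my_m$. The case of \eqref{eq:sh} with $\bk$ empty gives
\begin{equation}\label{eq:rev}
RZ=Z\qquad(Z\in\cS).
\end{equation}

We have $V=yW\oplus K$ with $K:=\bQ+xV+Vx$. Define $\pi:V\to W$ by
$v\equiv y\pi(v)\bmod K$.

\begin{proposition}[cf.\ \cite{J}, \cite{Hi1}]\label{shuffle}
If $L$ is a Lie polynomial, then $\pi(L)$ vanishes on the elements
\eqref{eq:sh}.
\end{proposition}

\begin{proof}
Write $\langle L,u\rangle$ for the coefficient of a word $u$ in $x,y$, and
$\tilde u$ for the reverse of $u$. Let $\Delta_{\shuffle}$ and $S$ be the
coproduct and antipode of $V$ for which $x$ and $y$ are primitive. For a
new letter $t$, the part of $L(x,y+t)$ linear in $t$ lies in the orbit of
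$t$ under the adjoint action of $V$. Therefore
\[
\sum_{u,v}\langle L,uyv\rangle\,u\otimes v=(S\otimes\id)\Delta_{\shuffle}h
\]
for some $h\in V$. Taking $u$ empty gives $h=\sum_v\langle L,yv\rangle v$,
and so
$\langle L,uyv\rangle=(-1)^{|u|}\langle L,y(\tilde u\shuffle v)\rangle$.
If $v$ and $\tilde u$ are the words of $\bk$ and $\bl$, then $uyv$ is $y$
followed by the word of $(\bk,\overline{\bl})$. All indices involved have
the same depth, so the sign in $y_m$ does not affect the identity.
\end{proof}

Let $\psi$ be a Lie polynomial of weight $n\geq2$. Since $D_\psi$ preserves
$K$, it induces an operator on $W$ by
\[
\psi\cdot\pi(v):=\pi(D_\psi v).
\]
We put $Z_\psi:=\psi\cdot1=\pi([y,\psi])$. Define
$\psi_j,\psi_j^\dagger\in W$ and $\Psi,\Psi^\dagger\in W[s]$ by
\[
\psi=\sum_j\psi_jx^j,\quad \psi y=\sum_jx^jy\psi_j^\dagger,\quad
\Psi:=\sum_j\psi_js^j,\quad \Psi^\dagger:=\sum_j\psi_j^\dagger s^j .
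\]
Here $0\leq j\leq n-1$. From $\partial\psi=0$, we get
\begin{equation}\label{eq:transl}
\partial\Psi=-\frac{d\Psi}{ds},\qquad
\partial\Psi^\dagger=-\frac{d\Psi^\dagger}{ds}.
\end{equation}
The derivation $D':=D_\psi+\ad\psi$ sends $x$ to $[\psi,x]$ and $y$ to $0$,
so it preserves $W$. Since $D_\psi(yZ)=yD'Z+yZ\psi-\psi yZ$, we have
\begin{equation}\label{eq:action}
\psi\cdot Z=D'Z+Z\psi_0-\psi_0^\dagger Z,\qquad
Z_\psi=\psi_0-\psi_0^\dagger .
\end{equation}

The next proposition is a form of Ecalle's senary relation, whose link with
\eqref{eq:special} was found by Schneps \cite{S1}.

\begin{proposition}\label{senary}
If $\psi$ is special, then
\[
D'G=\Psi G-G\Psi^\dagger\qquad\text{and}\qquad
\Psi^\dagger=(G^{-1}\Psi G)_+ .
\]
\end{proposition}

\begin{proof}
We have $D'G=-\psi(s-x)^{-1}y+(s-x)^{-1}\psi y$. Since
$(x^j-s^j)(s-x)^{-1}$ is a polynomial in $s$, it follows that
\[
D'G=\Psi G-G\Psi^\dagger-P
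\]
for some $P=\sum_jP_js^j\in W[s]$, with $P_j$ of weight $n-j$. Hence
\begin{equation}\label{eq:inverse}
G^{-1}PG^{-1}=D'(G^{-1})+G^{-1}\Psi-\Psi^\dagger G^{-1}.
\end{equation}
Now $G^{-1}=1+\sum_{m\geq1}y'_ms^{-m}$ with $y'_m:=(-z)^{m-1}y$, and these
letters also generate $W$ freely. By \eqref{eq:special}, we have
$D'z=[\psi-\alpha,z]$, and so $D'y'_m=[\psi-\alpha,(-z)^{m-1}]y$. Thus
every word in the $y'_m$ on the right hand side of \eqref{eq:inverse} has
at most one letter of index greater than $n$. In the coefficient of
$s^{-2n-2}$ on the left hand side, the words with two such letters that
begin with $y'_{n+1}$ contribute $\sum_jy'_{n+1}P_jy'_{n+1+j}$. Therefore
$P=0$. The second formula follows because $G^{-1}D'G=O(s^{-1})$.
\end{proof}

\begin{example}\label{eg}
Let $\psi=\sigma_N$. Its part of degree one in $y$ is $(\ad x)^{N-1}y$, so
the depth one part of $\psi_j$ is $(-1)^{j+1}\binom{N-1}{j}y_{N-j}$. By
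Proposition \ref{senary}, modulo words of depth at least $3$, we have
\begin{equation}\label{eq:depth2}
Z_{\sigma_N}\equiv\sum_{j=1}^{N-1}(-1)^j\binom{N-1}{j}[y_{N-j},y_j]
=\sum_{q=1}^{N-1}(-1)^q\binom{N}{q}y_{N-q}y_q .
\end{equation}
For instance, $\sigma_3=[x,[x,y]]-[y,[y,x]]$ has
\[
\Psi=(-y_3+2y_1y_2-y_2y_1)+(2y_2-y_1^2)s-y_1s^2,\qquad
Z_{\sigma_3}=3[y_1,y_2].
\]
\end{example}

The following is an analogue of Yasuda's theorem \cite{Y} for special
polynomials.

\begin{proposition}\label{inj}
If $\psi$ is special and $Z_\psi=0$, then $\psi=0$.
\end{proposition}

\begin{proof}
Assume $\psi\neq0$, and let $d$ be the degree of $\Psi$. By
\eqref{eq:transl} and \eqref{eq:action}, we have $\Psi=\Psi^\dagger$. Since
$D'y_1=0$, Proposition \ref{senary} gives $[\Psi,G]=O(s^{-2})$.

Suppose first that $d\geq1$. The coefficients of $s^{d-1}$ and $s^{d-2}$
give
\[
[\psi_d,y_1]=0,\qquad [\psi_{d-1},y_1]=[y_2,\psi_d].
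\]
The centralizer of $y_1$ is $\bQ[y_1]$. Thus $\psi_d=\lambda y_1^m$ with
$\lambda\neq0$ and $m=n-d$, and
\[
\psi_{d-1}\in\lambda\sum_{i=0}^{m-1}y_1^iy_2y_1^{m-1-i}+\bQ y_1^{m+1}.
\]
It follows that $\partial\psi_{d-1}=m\psi_d$, whereas \eqref{eq:transl}
gives $\partial\psi_{d-1}=-d\psi_d$. This is impossible.

If $d=0$, then $\psi=vy^j$ with $j\geq1$ and $v\notin Vy$. The derivation
$x\mapsto0$, $y\mapsto1$ annihilates $\psi$. Applying it gives $jv\in Vy$,
again a contradiction.
\end{proof}

The first step of the next proof expresses the divergence through the
contraction of equal adjacent letters; compare \cite{RS}, \cite{HR} and
\cite{KM}.

\begin{proposition}\label{KVsol}
If $\psi\in\krv_n$, then $E_l(\psi\cdot Z)=\psi\cdot E_lZ$ for all $l\geq1$
and $Z\in W$. Consequently, every element of $W$ obtained from $1$ by
successive actions of elements of $\krv$ of weights at least $2$ is a
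solution.
\end{proposition}

\begin{proof}
Let $\mu:V\to V$ be the linear map sending a word in $y,z$ to the sum of
all words obtained by replacing one factor $yy$ by $y$ or one factor $zz$
by $z$. By bilinearity, on a word in $x,y$ it is the sum, over all pairs of
adjacent letters, of the replacements
\[
yy\mapsto y,\qquad xx\mapsto-x,\qquad xy\mapsto-y,\qquad yx\mapsto-y .
\]
Extend $E_1$ to $V=\bigoplus_jWx^j$ by $E_1(vx^j):=(E_1v)x^j$. We claim
that
\begin{equation}\label{eq:mu}
\mu(yv)=-y(E_1v+\partial v)\qquad(v\in V).
\end{equation}
Indeed, let $v$ be a word in $x,y$. A factor $yx^my$ of $yv$ with $m\geq1$
is shortened to $yx^{m-1}y$ by $\mu$, $E_1$ and $\partial$ with
coefficients $-(m+1)$, $1$ and $m$, respectively. A factor $yy$ is
shortened to $y$ with coefficients $1$, $-1$ and $0$. A final factor $yx^m$
is shortened with coefficients $-m$, $0$ and $m$. This proves
\eqref{eq:mu}.

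By \eqref{eq:special}, we have $F:=y\psi+z\alpha=\psi y+\alpha z$. Hence
the coefficient $f(u)$ in $F$ of a word $u$ in $y,z$ is invariant under
rotation of $u$. The left hand side of \eqref{eq:div} is
\[
\sum_{e\in\{y,z\}}\sum_uf(eue)\tr(eu)=\sum_{e\in\{y,z\}}\sum_uf(eeu)\tr(eu).
\]
Replace each trace by the sum of the $n$ rotations of its argument. Then
\eqref{eq:div} becomes $\mu(F)=n\kappa\bigl(y^n+z^n-(y+z)^n\bigr)$. We take
the component in $yV$ with respect to $yV\oplus zV$. By \eqref{eq:mu} and
$\partial\psi=0$, we obtain
\[
E_1\psi=-n\kappa\bigl(y^{n-1}-(-x)^{n-1}\bigr).
\]
Thus $E_1\Psi\in\bQ[y_1]+\bQ[s]$. By \eqref{eq:comm} and
\eqref{eq:transl}, we have $lE_{l+1}\Psi=-(d/ds+\partial)E_l\Psi$, so the
same holds for every $E_l\Psi$.

Fix $l$ and write $E_l\Psi=a+\lambda(s)$ with $a\in\bQ[y_1]$ and
$\lambda\in\bQ[s]$. By Proposition \ref{senary},
\[
E_l\Psi^\dagger=\bigl(G^{-1}(a+\lambda)G\bigr)_+=a+\lambda,\qquad
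[E_l,D']G=[a,G].
\]
Therefore $[E_l,D']=\ad a$ on $W$, and \eqref{eq:action} gives
\[
E_l(\psi\cdot Z)-\psi\cdot E_lZ=[a,Z]+Z(a+\lambda(0))-(a+\lambda(0))Z=0 .
\]
An element as in the last assertion is annihilated by all $E_l$, because
$E_l1=0$. It is also the image under $\pi$ of a Lie polynomial, because
$1=\pi(y)$. By Proposition \ref{shuffle}, it is a solution.
\end{proof}

\section{Proof of the main theorem}

We begin this section by computing how far the action of a special
polynomial is from being a coderivation. This shows that $\g$ produces a
coalgebra of solutions of the dimension predicted by Kaneko and Zagier. We
then show that any failure to be a coderivation is detected by
\eqref{eq:rev}, and deduce Theorem \ref{mt}.

\begin{definition}
For a special $\psi$, we set
\[
\Lambda_\psi:=\sum_{j\geq1}(\Delta'\psi_j)s^j,\qquad
T_\psi(Z):=\Delta(\psi\cdot Z)-(\psi\otimes\id+\id\otimes\psi)\cdot\Delta Z .
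\]
We also set $\bG:=G\otimes G$ and
$\Lambda^\dagger_\psi:=(\bG^{-1}\Lambda_\psi\bG)_+$.
\end{definition}

\begin{proposition}\label{defect}
Let $\psi$ be special. Let $c:W\to W\otimes W$ be the linear map determined
by $c(uv)=c(u)\Delta v+(\Delta u)c(v)$ and
$c(G)=\Lambda_\psi\bG-\bG\Lambda_\psi^\dagger$. Then
\[
T_\psi(Z)=c(Z)-\Lambda_\psi^\dagger(0)\,\Delta Z .
\]
In particular, if $\Lambda_\psi=0$, then $T_\psi=0$.
\end{proposition}

\begin{proof}
Put $b:=\Delta'\psi_0$ and define
\begin{equation}\label{eq:c}
\tilde c(Z):=\Delta D'Z-(D'\otimes\id+\id\otimes D')\Delta Z-[b,\Delta Z].
\end{equation}
This map satisfies the same product rule as $c$. By Proposition
\ref{senary},
\[
\tilde c(G)=\Lambda_\psi\bG-\bG(\Delta'\Psi^\dagger-b).
\]
Since $\tilde c(G)=O(s^{-1})$, we get
$\Delta'\Psi^\dagger-b=\Lambda_\psi^\dagger$, and so $\tilde c=c$. Finally,
\eqref{eq:action} gives
\[
T_\psi(Z)=c(Z)+[b,\Delta Z]+(\Delta Z)b-(\Delta'\psi_0^\dagger)\Delta Z
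=c(Z)-\Lambda_\psi^\dagger(0)\,\Delta Z .\qedhere
\]
\end{proof}

For $n\geq3$, the space $\dmr_n$ consists of the Lie polynomials $\psi$ of
weight $n$ such that $\psi_0+\lambda y_1^n$ is primitive for $\Delta$ for
some $\lambda\in\bQ$. (The constant $\lambda$ is then necessarily the one
in Racinet's correction term; the signs are those of \cite{F}.) Furusho
\cite{F} proved that $\grt_n\subset\dmr_n$.

The next proposition is essentially the combination of results of
\cite{J} and \cite{Y}.

\begin{proposition}\label{orbit}
The map $U(\g)\to W$, $P\mapsto P\cdot1$, is an injective homomorphism of
coalgebras, and its image $\cO$ is contained in $\cS$. For $w\geq3$, the
statement $(\KZ_w)$ is equivalent to $\cS_w=\cO_w$.
\end{proposition}

\begin{proof}
Let $\psi\in\g_n$. The coderivation $\partial$ annihilates $y_1^n$, so
Furusho's theorem and \eqref{eq:transl} show that $\psi_j$ is primitive for
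$j\geq1$. Thus $\Lambda_\psi=0$, and $\psi$ acts as a coderivation by
Proposition \ref{defect}. Hence the map is a homomorphism of connected
graded coalgebras. It is injective on primitive elements by Proposition
\ref{inj}, and is therefore injective. Since $\g\subset\krv$, Proposition
\ref{KVsol} gives $\cO\subset\cS$. The Hilbert series of $U(\g)$ is
$1+t^3/(1-t^2-t^3)$, so $\dim\cO_w=d_{w-3}$.
\end{proof}

We now come to the central step.

\begin{proposition}\label{key}
Let $\psi\in\krv_n$, let $N\geq2n+3$ be odd, and put
$X:=\psi\cdot Z_{\sigma_N}$. If $\Delta X$ is fixed by $\id\otimes R$, then
$\Lambda_\psi=0$.
\end{proposition}

\begin{proof}
Write $Z:=Z_{\sigma_N}$. It is primitive by Proposition \ref{orbit}, so
\begin{equation}\label{eq:DeltaX}
\Delta X=X\otimes1+1\otimes X+Z_\psi\otimes Z+Z\otimes Z_\psi+T_\psi(Z).
\end{equation}
The elements $X$, $Z$ and $Z_\psi$ are solutions by Proposition
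\ref{KVsol}. By \eqref{eq:rev} and the assumption, $T_\psi(Z)$ is fixed by
$\id\otimes R$.

Suppose that $\Lambda_\psi\neq0$. We grade $W\otimes W$ by the sum of the
depths of the two factors. Let $r$ be the least depth occurring in
$\Lambda_\psi$, and let $\sum_j\Lambda_js^j$ be the part of depth $r$. Each
$\Lambda_j$ has weight $n-j$, and both of its tensor factors have positive
weight. Hence $1\leq j\leq n-2$, and $\Lambda_j$ involves only letters
$y_m$ with $m<n$.

The polynomials $\Lambda_\psi^\dagger$ and $\Lambda_\psi$ agree in depths
at most $r$. In particular, $\Lambda_\psi^\dagger(0)$ has depth at least
$r+1$. With $Y_m:=y_m\otimes1+1\otimes y_m$, the map $c$ of Proposition
\ref{defect} satisfies
\[
c(y_m)=\sum_j[\Lambda_j,Y_{m+j}]+(\text{terms of depth at least }r+2).
\]
The coefficients in \eqref{eq:depth2} change sign under $q\mapsto N-q$.
Therefore the part of $T_\psi(Z)$ of depth $r+2$ is
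\begin{equation}\label{eq:lead}
\sum_j\sum_{q=1}^{N-1}(-1)^q\binom Nq
\bigl[[\Lambda_j,Y_{N-q+j}],Y_q\bigr].
\end{equation}

Fix $j$ with $\Lambda_j\neq0$. Let $B\in\{n,n+1\}$ and $A:=N+j-B$. Then
$n\leq B<A\leq N-2$. Consider the terms of \eqref{eq:lead} whose first
factor contains $y_A$ and whose second factor contains $y_B$. Neither
letter occurs in any $\Lambda_i$. So these terms come from our value of
$j$, with $q=B$ or $q=A$. Since $y_A\otimes1$ and $1\otimes y_B$ commute,
their sum is
\begin{equation}\label{eq:component}
\Bigl((-1)^B\binom NB+(-1)^A\binom NA\Bigr)
(\ad y_A\otimes\ad y_B)\Lambda_j .
\end{equation}
The scalar is nonzero, because $\binom NA=\binom N{B-j}$ and
$0\leq B-j<B<N/2$. The map $R$ preserves the multiset of letters of a word,
so \eqref{eq:component} is fixed by $\id\otimes R$. Now we have
\[
R[y_B,v]=(-1)^{B+1}[y_B,Rv].
\]
Moreover, $\ad y_A$ and $\ad y_B$ are injective on the span of the nonempty
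words in $y_1,\ldots,y_{n-1}$. It follows that
\[
(\id\otimes R)\Lambda_j=(-1)^{B+1}\Lambda_j .
\]
This holds for both $B=n$ and $B=n+1$. Hence $\Lambda_j=0$, a
contradiction.
\end{proof}

The last ingredient removes a parity condition on the weight.

\begin{proposition}\label{cancel}
If $X\in W$ and $\sigma_3\cdot X\in\cO$, then $X\in\cO$.
\end{proposition}

\begin{proof}
Let $f:W\to\bQ$ take the coefficient of $y_1y_2$, and put
$\delta:=(\id\otimes f)\Delta$. Since $\sigma_3$ acts as a coderivation and
$f(Z_{\sigma_3})=3$, we have
$\delta(\sigma_3\cdot v)=\sigma_3\cdot\delta v+3v$ for $v\in W$. Both
operators preserve $\cO$, and $\delta$ lowers the weight. If $X\notin\cO$,
take the largest $i$ with $\delta^iX\notin\cO$. Then
\[
3(i+1)\delta^iX=\delta^{i+1}(\sigma_3\cdot X)-\sigma_3\cdot\delta^{i+1}X
\in\cO,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
By Proposition \ref{orbit}, we have $\cS_w=\cO_w$. Let $\psi\in\krv_n$ with
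$3n+6\leq w$. Let $N$ be whichever of $w-n$ and $w-n-3$ is odd, so that
$N\geq2n+3$, and put $X:=\psi\cdot Z_{\sigma_N}$. By Proposition
\ref{KVsol}, either $X$ or $\sigma_3\cdot X$ belongs to $\cS_w$. By
Proposition \ref{cancel}, we have $X\in\cO$ in both cases.

Therefore $\Delta X\in\cO\otimes\cO\subset\cS\otimes\cS$, and $\Delta X$ is
fixed by $\id\otimes R$. Propositions \ref{key} and \ref{defect} give
$T_\psi=0$. In particular, $Z_\psi=\psi\cdot1$ is primitive. The component
of \eqref{eq:DeltaX} of weights $(n,N)$ is $Z_\psi\otimes Z_{\sigma_N}$,
and $Z_{\sigma_N}\neq0$. Hence $Z_\psi\in\cO$.

The primitive elements of $\cO\cong U(\g)$ come from $\g$. Thus
$Z_\psi=Z_\sigma$ for some $\sigma\in\g_n$. Proposition \ref{inj}, applied
to $\psi-\sigma$, gives $\psi=\sigma$. Since
$\g_n\subset\grt_n\subset\krv_n$, the theorem follows.
\end{proof}

\section{Applications to double shuffle and duality relations}

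We first record what Theorem \ref{mt} gives for the conjecture of Ihara,
Kaneko and Zagier \cite{IKZ} on ordinary multiple zeta values. We then
treat two consequences of Conjecture \ref{conj:KZ} that make no reference
to dimensions.

\begin{corollary}
Suppose that $(\KZ_w)$ holds for infinitely many $w$. Then
$\dmr_n=\g_n$ for all $n\geq3$, and the extended double shuffle relations
generate the ideal of all relations among motivic multiple zeta values. In
particular, they imply the duality relation.
\end{corollary}

\begin{proof}
We have $\g_n\subset\dmr_n$ by \cite{F}, and $\dim\dmr_n\leq\dim\krv_n$ by
\cite{S1}, \cite{S2}, \cite{EF}. So Theorem \ref{mt} gives the first
assertion. By Racinet's theorem \cite{R}, the algebra defined by the
extended double shuffle relations is the tensor product of
$\bQ[\zeta(2)]$ and the graded dual of $U(\dmr)$. Its dimension in weight
$w$ is therefore $d_w$. It surjects onto the algebra of motivic multiple
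zeta values, which has the same dimensions by \cite{B}.
\end{proof}

Since $\zeta_\cA$ respects the harmonic product, Conjecture \ref{conj:KZ}
predicts that $\cR$ is an ideal of $(\cI,*)$. This prediction alone would
answer the question, raised in \cite{AT} and \cite{S1}, of how $\krv$ and
$\dmr$ compare.

\begin{corollary}
If $\cR$ is an ideal of $(\cI,*)$, then $\krv_n=\dmr_n$ for all $n\geq3$.
\end{corollary}

\begin{proof}
By assumption, $\bk*(\bl-(-1)^{|\bl|}\overline{\bl})\in\cR$ for all $\bk$
and $\bl$. Hence $\Delta X$ is fixed by $\id\otimes R$ for every solution
$X$. Let $\psi\in\krv_n$. By Proposition \ref{key}, we have
$\Lambda_\psi=0$, so the map \eqref{eq:c} vanishes. Evaluating it at $y_1$
shows that $b=\Delta'\psi_0$ commutes with $y_1\otimes1+1\otimes y_1$.

As a bimodule over $\bQ[y_1]$, the algebra $W$ is the direct sum of
$\bQ[y_1]$ and a free bimodule. This splits $W\otimes W$ into four
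summands. On each summand other than $\bQ[y_1]\otimes\bQ[y_1]$, the
commutator with $y_1\otimes1+1\otimes y_1$ is multiplication by a nonzero
linear form on a free module over a polynomial ring. Thus
$b\in\bQ[y_1]\otimes\bQ[y_1]$. Apply the Hopf algebra retraction
$W\to\bQ[y_1]$ given by $G\mapsto\exp(y_1/s)$. It yields
$\Delta'\psi_0=\Delta'(\lambda y_1^n)$ for some $\lambda\in\bQ$, so
$\psi\in\dmr_n$. Equality follows from $\dim\dmr_n\leq\dim\krv_n$.
\end{proof}

Let $\phi$ be the automorphism of $V$ with $x\mapsto x+y$, $y\mapsto-y$.
Hoffman's duality \cite{Ho} states that $\zeta_\cA(\phi(v))=\zeta_\cA(v)$
for $v\in\cI$. Let $\tau$ be the automorphism of $V$ that exchanges $y$ and
$z$. An element $\psi\in\krv_n$ is called \emph{symmetric} if
$\psi=\tau(\alpha)$, with $\alpha$ as in \eqref{eq:special}. Alekseev and
Torossian \cite{AT} left open whether every element is symmetric.

\begin{corollary}
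If $\phi(v)-v\in\cR_n$ for all $v\in\cI_n$, then every element of $\krv_n$
is symmetric.
\end{corollary}

\begin{proof}
Let $\psi\in\krv_n$ and write $Z_\psi=My$ with $M\in V$. By Proposition
\ref{KVsol}, we have $Z_\psi\circ\phi=Z_\psi$ on $\cI_n$. After the change
of sign in $y_m=-x^{m-1}y$, the map $\phi$ becomes $x\mapsto x-y$,
$y\mapsto-y$, whose transpose is $\tau$. Hence
$\tau(My)\equiv My\bmod Vx$, that is, $\tau(M)=-M$. Since $\tau$ preserves
$K$, we obtain
\[
\pi\bigl(\tau[y,\psi]\bigr)=\tau(M)y=-Z_\psi .
\]
On the other hand, applying $\tau$ to \eqref{eq:special} shows that
$\tau(\alpha)$ is special and that $\tau[y,\psi]=-[y,\tau(\alpha)]$. Thus
$Z_{\tau(\alpha)}=Z_\psi$, and Proposition \ref{inj} gives
$\psi=\tau(\alpha)$.
\end{proof}

\end{document}
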